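\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The invariants of weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that weighted graphs on $n$ vertices are separated by their
invariants of degree less than $4n^2$, which is the right order of
magnitude, lower the degree bound for the basic invariants from quartic
to cubic, and disprove Thi\'ery's conjecture giving an explicit system
of parameters.
\end{abstract}

\section{Introduction}
{\bf Invariants}\\[1pt]
Let $W_n$ be the space of complex weights on the edges of the complete
graph $K_n$. The symmetric group $S_n$ acts on it, and two weighted
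graphs are isomorphic precisely when all elements of $\oo(W_n)^{S_n}$
agree on them. One wants to know which degrees are needed to separate the
orbits, and which to generate the algebra.
Aslaksen, Chan \& Gulliksen (1996) worked out the case $n=4$, and
Thi\'ery (2000) began a systematic study for arbitrary $n$.
By Garsia \& Stanton (1984) and G\"obel (1995), the invariants of a
permutation group on $N\ge3$ letters are generated in degree at most
$\binom N2$. For graphs this is of order $n^4$, as is the bound of
Thi\'ery. Hordan, Derksen, Petrache \& Dym (2026) showed that the degree
needed for separation is at least quadratic and at most cubic in $n$.

Here we close this gap: degree $4n^2$ is enough (Theorem \ref{main}).
The proof also gives the order $n^k$ for tensors with $k$ indices
(Theorem \ref{level}), and the bound $4N(\log_2N)^2$ for every primitive
permutation group on $N$ letters other than the alternating group
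(Theorem \ref{primitive}).
For the generators of $\oo(W_n)^{S_n}$ we obtain the bound $\frac34n^3$
(Theorem \ref{cubic}). Their true order, between $n^2$ and $n^3$,
is not determined here.

\medskip\noindent
{\bf Systems of parameters}\\[1pt]
In their treatment of the binary nonic,
Brouwer \& Popoviciu (2010) control a form through covariants
with values in smaller modules, for which systems of parameters are known.
They use a system of parameters and the Poincar\'e series to find a degree
beyond which no generators occur. And they use forms with cyclic symmetry
to restrict the degrees of parameters.
We use the second device for the generators, and the third for the lower
bounds and counterexamples. Their smaller modules resemble the {\em stars} of the
vertices, where the power sums form a system of parameters.
Treating the $n$ stars separately leads to a cubic bound.
The quadratic bound needs an additional observation: a star that is
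expensive to recognize leaves few possibilities for many other vertices.

For the whole algebra $\oo(W_n)^{S_n}$, Thi\'ery (2000) proposed an
explicit system of parameters, and verified it for $n\le5$; for a recent
discussion see Shapiro (2026). We show that it fails for $n=7$, $n=9$
and all $n\ge11$ (Proposition \ref{thiery}).

\medskip\noindent
{\bf Contents}\\[1pt]
Section 2 has the notation and the source of the lower bounds.
Section 3 bounds the degrees of the basic invariants.
The main result is stated in Section 4 and proved in Section 5.
Section 6 applies the proof to other modules and groups,
and Section 7 has the counterexamples to Thi\'ery's conjecture.

\section{Invariants and orbits}
Let $G$ be a finite group and $V$ a finite-dimensional complex $G$-module,
with coordinate ring $\oo(V)$. Write $\beta(G,V)$ for the least $d$ such
that the invariants of degree at most $d$ generate $\oo(V)^G$, and
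$\gamma(G,V)$ for the least $d$ such that they separate the orbits.
Then $\gamma\le\beta$. Neither number increases when $V$ is replaced by a
submodule, since restriction of invariants is surjective.

Let $H$ be the ideal of $\oo(V)$ generated by the homogeneous invariants
of positive degree. By Hilbert's averaging argument (see \cite{DK}),
homogeneous invariants that generate $H$ also generate the algebra
$\oo(V)^G$. Hence
\begin{equation}\label{stop}
\beta(G,V)\le d\quad\mbox{if $H$ contains all monomials of degree $d$.}
\end{equation}
The nullcone of a finite group is $\{0\}$. So Hilbert's criterion says
that $\dim V$ homogeneous invariants of positive degree form a system of
parameters if and only if $0$ is their only common zero.

The following is the counterpart for finite groups of the divisibility
condition in \cite[\S6]{BP}.

\begin{lemma}\label{eigen}
Suppose that some $g\in G$ has on $V$ an eigenvalue of order $t$.
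Then $\gamma(G,V)\ge t$, and every homogeneous system of parameters has
an element of degree divisible by $t$.
\end{lemma}
\begin{proof}
Let $gv=\zeta v$, where $v\ne0$ and $\zeta$ has order $t$. A homogeneous
invariant $f$ of degree $d$ satisfies $f(v)=\zeta^df(v)$, so that $f(v)=0$
unless $t\mid d$.
\end{proof}

The coordinates on $W_n$ are denoted $x_{ij}=x_{ji}$ $(i\ne j)$.
Let $a$, $b$ be coprime with $a+b\le n$, and let $\zeta_a$, $\zeta_b$
be roots of unity of orders $a$, $b$. Choose a subgraph $K_{a,b}$ with
sides $\Z/a$ and $\Z/b$, give its edge $(i,j)$ the weight
$\zeta_a^i\zeta_b^j$, and give the other edges of $K_n$ weight $0$.
Rotating both sides multiplies this graph by a root of unity of order $ab$.
So Lemma \ref{eigen} applies to $W_n$ with $t=ab$.

\section{The basic invariants}

\begin{theorem}\label{cubic}
For $n\ge3$ the algebra $\oo(W_n)^{S_n}$ is generated by invariants of
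degree at most $\frac14n(n-1)(3n-4)+1$.
\end{theorem}

We need a form of Benson's argument for the Noether bound of Fleischmann
and Fogarty, cf.~\cite{DK}.

\begin{lemma}\label{cover}
Let $f_1,\ldots,f_m,h_1,\ldots,h_m\in\oo(V)$ be homogeneous of positive
degree. If for each $g\in G$ there is an $l$ with $g\cdot h_l=f_l$,
then $f_1\cdots f_m\in H$.
\end{lemma}
\begin{proof}
Expand the identity $\sum_{g\in G}\prod_l(f_l-g\cdot h_l)=0$. This gives
\[
\sum_{T\subseteq\{1,\ldots,m\}}(-1)^{|T|}\Bigl(\prod_{l\notin T}f_l\Bigr)
\Bigl(\sum_{g\in G}g\cdot\prod_{l\in T}h_l\Bigr)=0 .
\]
The term with $T=\emptyset$ is $|G|f_1\cdots f_m$, and the others are in $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
For a vertex $i$ let $R_i=\C[x_{ij}: j\ne i]$ and
$s_a(i)=\sum_{j\ne i}x_{ij}^a$. Any product
$s_{a_1}(i)\cdots s_{a_n}(i)$ of $n$ such power sums of positive degree
lies in $H$. Indeed, each permutation sends some vertex $l$ to $i$, so
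that Lemma \ref{cover} applies with $f_l=s_{a_l}(i)$ and $h_l=s_{a_l}(l)$.

The elements $s_1(i),\ldots,s_{n-1}(i)$ form a system of parameters of
$R_i$, and $R_i$ is free over the algebra they generate. The Poincar\'e
series of $R_i$ is $(1-t)^{-(n-1)}$, so the degrees of a homogeneous basis
are counted by $\prod_{a=1}^{n-1}(1-t^a)/(1-t)$, a polynomial of degree
$\binom{n-1}2$. A monomial in these parameters of degree more than
$(n-1)^2$ has at least $n$ factors. Therefore $H$ contains all homogeneous
elements of $R_i$ of degree more than
\[
D=\binom{n-1}2+(n-1)^2=\tfrac12(n-1)(3n-4).
\]
Each variable belongs to two of the rings $R_i$. So a monomial of degree
more than $nD/2$ has a factor of degree more than $D$ in some $R_i$,
and lies in $H$. Now use (\ref{stop}).
\end{proof}

For an arbitrary permutation group one can choose the $h_l$ greedily.
This is how van Emde Boas \& Kruyswijk bound the Davenport constant of an
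abelian group, cf.~\cite[\S1]{AGP}.

\begin{proposition}\label{greedy}
If $G$ permutes a basis of $V$ with orbits of size at most $N$, then
$\beta(G,V)\le N\ln|G|+1$.
\end{proposition}
\begin{proof}
Let $f_1,\ldots,f_m$ be variables, not necessarily distinct, with
$m>N\ln|G|$. Put $G_0=G$. Given $G_{l-1}$, let $h_l$ be an element of the
orbit of $f_l$ that equals $g^{-1}\cdot f_l$ for as many $g\in G_{l-1}$
as possible, and remove these $g$ to obtain $G_l$. Then
$|G_m|\le|G|(1-1/N)^m<1$. So $f_1\cdots f_m\in H$ by Lemma \ref{cover},
and (\ref{stop}) applies.
\end{proof}

\noindent{\bf Remark}
There is a reason for working with the parameters of a star: the degrees
in any homogeneous system of parameters of $\oo(W_n)^{S_n}$ add up to at
least a constant times $n^4/(\ln n)^2$. Indeed, for any two primes $p<q$
in $(n/4,n/2]$ some degree is divisible by $pq$, by Lemma \ref{eigen}.
If $n\ge12$, a degree divisible by $j\ge2$ of these primes is at least
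$(n/4)^j\ge\binom j2(n/4)^2$. So each pair contributes at least $(n/4)^2$
to the sum.

\section{The separating invariants}

\begin{theorem}\label{main}
Let $n\ge3$. Then
\[
\tfrac14n(n-2)\le\gamma(S_n,W_n)<4n^2 .
\]
The upper bound holds for $\gamma(G,W_n)$ for every subgroup $G$ of $S_n$.
\end{theorem}

The new part is the upper bound; a quadratic lower bound is in \cite{HDPD}.
The invariants are spanned by the orbit sums of monomials, and a monomial
is a multigraph. So two graphs on $n$ vertices with real or complex weights
are isomorphic as soon as they have the same weighted number of copies of
each multigraph with fewer than $4n^2$ edges.

We deduce the theorem (\S\ref{theproof}) from a more general statement.
Let $P$ be a set of $n$ {\em points}, and $G\le\Sym(P)$. Let $E$ be a
finite $G$-set, whose elements are called {\em cells}. Suppose that each
cell $e$ has a {\em support} $[e]\subseteq P$ of size $k\ge2$,
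with $[ge]=g[e]$. The {\em star} of a point $i$ is
$E_i=\{e\in E: i\in[e]\}$.

\begin{proposition}\label{general}
Suppose that $|E_i|\le L$ for all $i$, and $|E_i\cap E_j|\le\mu$ for all
$i\ne j$. Put $M=\max(L,n)$. Then
\[
\gamma(G,\C^E)\le(k-1)nL+2\mu n^2+nM .
\]
\end{proposition}

\section{The stars}
Keep the hypotheses of Proposition \ref{general}, and write $x_e$ for the
coordinates on $\C^E$. Fix $w^1,w^2\in\C^E$ in different orbits, and let
$Z=Gw^1\cup Gw^2$. We look for a polynomial of low degree that is nonzero
at exactly one element of $Z$. We are free to choose that element, and do
so in stages.

For $\emptyset\ne B\subseteq A\subseteq Z$, let $d(A,B)$ be the least $d$
such that for each $z\in B$ there is a polynomial of degree at most $d$
that vanishes on $A\setminus B$ but not at $z$. Multiplying polynomials
we see that
\begin{equation}\label{add}
d(A,C)\le d(A,B)+d(B,C)\qquad(\emptyset\ne C\subseteq B\subseteq A).
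\end{equation}

The first lemma is the usual halving argument, cf.~\cite{KLRS}.

\begin{lemma}\label{rare}
If $x_e$ takes at most $M$ values on $A$, then there is a nonempty
$B\subseteq A$ on which $x_e$ is constant, with
$d(A,B)\le M\log_M(|A|/|B|)$.
\end{lemma}
\begin{proof}
Suppose $x_e$ takes $b$ values, and let $B$ be the set where it takes a
least frequent one. Then $d(A,B)\le b-1$ and $|A|/|B|\ge b$.
The inequality $b-1\le M\log_Mb$ holds for $b=1$ and for $b=M$, and hence
in between, by concavity of the logarithm.
\end{proof}

The second says what it costs to recognize a multiset of coordinates.
Given $F\subseteq E$, call the multiset $\{z_e:e\in F\}$ the {\em $F$-type}
of $z$. For a multiset $\tau$, let $\rho_\tau$ be the number of distinct
values in it.

\begin{lemma}\label{type}
Let $\emptyset\ne F\subseteq E$, let $\mathcal T$ be the set of $F$-types
of the elements of $A$, and let $A_\tau$ consist of the elements of $A$ of
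type $\tau\in\mathcal T$. Then
$d(A,A_\tau)\le\sum_{\sigma\in\mathcal T}\rho_\sigma$.
\end{lemma}
\begin{proof}
Let $z\in A_\tau$ and $\sigma\ne\tau$. It suffices to find a polynomial of
degree at most $\rho_\sigma$ that vanishes on $A_\sigma$ but not at $z$.
If some $z_e$ with $e\in F$ does not occur in $\sigma$, take
$\prod_v(x_e-v)$, where $v$ runs over the distinct values in $\sigma$.
Otherwise all values in $\tau$ are among the $\rho_\sigma$ values in
$\sigma$. A Vandermonde matrix is invertible, so $\sigma$ and $\tau$ have
different $a$-th power sums for some $a<\rho_\sigma$. Take
$\sum_{e\in F}x_e^a$ minus the $a$-th power sum of $\sigma$.
\end{proof}

For a star the bound in this lemma can be as large as $2nL$, which we
cannot afford $n$ times. We therefore keep account of the possible
positions of the points. For $\epsilon\in\{1,2\}$ and $g\in G$ define
$z(\epsilon,g)\in Z$ by $z(\epsilon,g)_e=w^\epsilon_{ge}$.
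Every element of $Z$ has this form. For $A\subseteq Z$ and $j\in P$ put
\[
U_j(A)=\{(\epsilon,gj): z(\epsilon,g)\in A\},\qquad
\Phi(A)=\sum_{j\in P}|U_j(A)| .
\]
The sets $U_j(A)$ can only shrink when $A$ shrinks, and $\Phi(Z)\le2n^2$.
Call a point $j$ {\em active} for $A$ when some $x_e$ with $e\in E_j$
is not constant on $A$. A point that is not active for $A$ is not active
for any subset of $A$, and active points exist as long as $|A|>1$.

\begin{lemma}\label{round}
Let $A\subseteq Z$ with $|A|>1$. There is a nonempty $B\subseteq A$ with
fewer active points than $A$, such that
\[
d(A,B)\le(k-1)L+\mu\bigl(\Phi(A)-\Phi(B)\bigr)+M\log_M(|A|/|B|).
\]
\end{lemma}
\begin{proof}
Choose an active point $i$ for which $m=|U_i(A)|$ is minimal. Let $F$ be
the set of cells $e\in E_i$ for which $x_e$ is not constant on $A$, and
use the notation of Lemma \ref{type}. Put
$c=\sum_{\sigma\in\mathcal T}\rho_\sigma$.

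\medskip\noindent
Step 1: the choice of a type.

\noindent
The $E_i$-type of $z(\epsilon,g)$ is the multiset of values of $w^\epsilon$
on $E_{gi}$, so it depends only on $(\epsilon,gi)$. On $A$, the $E_i$-type
is the union of the $F$-type and a fixed multiset. Hence the nonempty sets
$U_i(A_\sigma)$, $\sigma\in\mathcal T$, partition $U_i(A)$.
Let $m_\sigma$ be their sizes. Since $\sum m_\sigma=m$ and
$\sum\rho_\sigma=c$, there is a type $\tau$ with
\begin{equation}\label{choice}
\rho_\tau m\ge m_\tau c .
\end{equation}

\noindent
Step 2: the choice of $B$.

\noindent
On $A_\tau$ each $x_e$ with $e\in F$ takes at most $\rho_\tau\le L$ values.
Apply Lemma \ref{rare} to these coordinates one after the other.
We arrive at a nonempty $B\subseteq A_\tau$ for which $i$ is no longer
active. By Lemma \ref{type} and (\ref{add}),
\[
d(A,B)\le c+M\log_M(|A|/|B|).
\]

\noindent
Step 3: the estimate for $c$.

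\noindent
For each of the $\rho_\tau$ distinct values $v$ in $\tau$, choose a cell
$e_v\in F$ such that $x_{e_v}=v$ on $B$, and a point
$j_v\in[e_v]\setminus\{i\}$. Let $r_v$ be the multiplicity of $v$ in the
common $E_i$-type of the elements of $B$. Then $\sum_vr_v\le L$.

Since $e_v\in F$, the point $j_v$ is active for $A$, so that
$|U_{j_v}(A)|\ge m$. On the other hand, let $z(\epsilon,g)\in B$.
There are at most $m_\tau$ possibilities for $(\epsilon,gi)$.
Given this pair, $ge_v$ is one of the $r_v$ cells in $E_{gi}$ where
$w^\epsilon$ has the value $v$, and $gj_v$ is one of the $k-1$ points of
$[ge_v]$ other than $gi$. So $|U_{j_v}(B)|\le(k-1)m_\tau r_v$.

The cells $e_v$ are distinct and $e_v\in E_i\cap E_{j_v}$, so each point
occurs at most $\mu$ times among the $j_v$. Using (\ref{choice}) we find
\begin{align*}
\mu\bigl(\Phi(A)-\Phi(B)\bigr)
&\ge\sum_v\bigl(|U_{j_v}(A)|-|U_{j_v}(B)|\bigr)\\
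&\ge\rho_\tau m-(k-1)m_\tau L\ \ge\ m_\tau\bigl(c-(k-1)L\bigr).
\end{align*}
The left hand side is nonnegative and $m_\tau\ge1$. It follows that
$c\le(k-1)L+\mu(\Phi(A)-\Phi(B))$.
\end{proof}

\subsection{Proof of Proposition \ref{general} and Theorem \ref{main}}
\label{theproof}
Start with $A=Z$ and apply Lemma \ref{round} repeatedly. After at most $n$
applications a single element $z$ is left. Add the inequalities, using
(\ref{add}). The second and third terms telescope. Since $\Phi(Z)\le2n^2$
and $|Z|\le2\cdot n!\le n^n\le M^n$, we get
\[
d(Z,\{z\})\le(k-1)nL+2\mu n^2+nM .
\]
Let $f$ be a polynomial of at most this degree that vanishes on
$Z\setminus\{z\}$ but not at $z$. The invariant $\sum_{g\in G}g\cdot f$
has the value $|G_z|f(z)\ne0$ on the orbit of $z$, and the value $0$ on
the other orbit in $Z$. This proves Proposition \ref{general}.

For weighted graphs the cells are the edges of $K_n$, so that $k=2$,
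$L=n-1$, $\mu=1$ and $M=n$. The bound becomes $4n^2-n$.
For the lower bound use the graph constructed after Lemma \ref{eigen},
with $a=\lfloor(n-1)/2\rfloor$ and $b=a+1$. \qed

\section{Other modules and other groups}
Let $S^\lambda$ be the irreducible $S_n$-module for the partition $\lambda$.
The {\em level} of an $S_n$-module is the maximum of $n-\lambda_1$ over
its constituents $S^\lambda$. For $n\ge2k$, the tensors with $k$ indices
and the weighted $k$-uniform hypergraphs form modules of level $k$.

\begin{theorem}\label{level}
Fix $k\ge2$. For every $S_n$-module $V$ of level $k$ one has
\[
(1-o(1))(n/k)^k\le\gamma(S_n,V)\le3k^2n^k
\quad\mbox{and}\quad\beta(S_n,V)\le n^{k+1}\ln n ,
\]
where $o(1)$ refers to $n\to\infty$ and does not depend on $V$.
\end{theorem}
\begin{proof}
Let $E$ be the set of $k$-tuples of distinct points. By Young's rule,
$V$ is a submodule of $(\C^E)^{\oplus r}=(\C^r)^E$ for some $r$.
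The bound on $\beta$ follows from Proposition \ref{greedy}.
Given two elements of $(\C^r)^E$ in different orbits, choose a linear form
on $\C^r$ that is injective on the finite set of their entries. Applied to
each entry, it gives an equivariant linear map to $\C^E$ that keeps the
two orbits apart. So $\gamma(S_n,V)\le\gamma(S_n,\C^E)$, and Proposition
\ref{general} applies with $L=kn^{k-1}$ and $\mu=k(k-1)n^{k-2}$.

For the lower bound choose, by the prime number theorem, distinct primes
$p_1,\ldots,p_k\le n/k$ that are all $(1-o(1))n/k$. Disjoint cycles of
these lengths generate a cyclic group $C$ of order $p_1\cdots p_k$.
Let $\chi$ be a faithful linear character of $C$. A tuple of fewer than
$k$ points is fixed by one of the cycles, so $\chi$ does not occur in the
permutation module on such tuples, and hence not in any module of level
less than $k$. Let $S^{(n-k,\nu)}$ be a constituent of $V$, where $\nu$ is
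a partition of $k$. By Pieri's rule, the module induced from the
$(S_k\times S_{n-k})$-module $S^\nu\otimes1$ is the sum of $S^{(n-k,\nu)}$
and modules of lower level. The $k$-sets that meet each of the cycles form
a free orbit of $C$, so the induced module contains the regular
representation of $C$. Hence $\chi$ occurs in $V$, and Lemma \ref{eigen}
applies with $t=|C|$.
\end{proof}

Now let $G\le S_N$ act on $\C^N$. For the alternating group $A_N$
$(N\ge3)$ the bound $\binom N2$ is attained, even for separation, since
its invariants of lower degree are symmetric. No other primitive group
of large degree comes close. We use the following sharpening of a theorem
of Cameron. It depends on the classification of finite simple groups.

\begin{proposition}\label{maroti} {\rm (Mar\'oti \cite[Theorem 1.1]{Ma})}
Let $G\le S_N$ be primitive. Then one of the following holds.
\begin{itemize}
\item[(i)] $(A_m)^r\le G\le S_m\wr S_r$, acting on the $r$-tuples of
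$l$-subsets of an $m$-set, so that $N=\binom ml^r$.
\item[(ii)] $G$ is one of $M_{11}$, $M_{12}$, $M_{23}$, $M_{24}$ in its
$4$-transitive action.
\item[(iii)] $|G|<N^{1+\log_2N}$.
\end{itemize}
\end{proposition}

\begin{theorem}\label{primitive}
If $G\le S_N$ is primitive, $N\ge3$ and $G\ne A_N$, then
$\gamma(G,\C^N)\le4N(\log_2N)^2$.
\end{theorem}
\begin{proof}
In cases (ii) and (iii) this follows from Proposition \ref{greedy};
in case (ii) one has $\ln|G|<20$ and $N\ge11$.
In case (i) we may suppose $1\le l\le m/2$. If $l=r=1$, then $G=S_N$ and
$\gamma=N$. Otherwise put $k=lr\ge2$ and $n=mr$. The group $G$ acts
faithfully on the disjoint union $P$ of $r$ copies of the $m$-set, and the
$N$ letters are $k$-subsets of $P$. A given point lies in a fraction
$l/m=k/n$ of these, and two given points lie in a fraction at most
$(k/n)^2$. So we can take $L=kN/n$ and $\mu=k^2N/n^2$.

We have $n^2\le k^2N$, because $N\ge m^2$ if $r\ge2$, and
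$N\ge\binom m2\ge m^2/4$ if $l\ge2$. Hence $nM\le k^2N$, and Proposition
\ref{general} gives $\gamma\le4k^2N$. Finally $k\le\log_2N$,
since $\binom ml\ge2^l$.
\end{proof}

The cyclic groups of prime order $N$ have $\gamma=N$, so this is best
possible up to the logarithmic factor.

\section{Thi\'ery's system}
Let $X_i=\sum_{j\ne i}x_{ij}$. Thi\'ery \cite[Conjecture 4.2]{Th}
conjectured that the $\binom n2$ invariants
\begin{equation}\label{system}
\sum_iX_i^{\,a}\quad(1\le a\le n),\qquad
\sum_{i<j}x_{ij}^{\,a}\quad\Bigl(2\le a\le\tbinom{n-1}2\Bigr)
\end{equation}
form a system of parameters of $\oo(W_n)^{S_n}$ for all $n\ge3$.
We build a common zero from copies of the graph of Section 2 with
$(a,b)=(2,3)$. Let $u(n)$ be the least number of edges left uncovered by
a family of edge-disjoint copies of $K_{2,3}$ in $K_n$.

\begin{lemma}\label{zero}
If $n\ge3$ and $u(n)\le n-2$, then the invariants (\ref{system}) have a
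common zero other than $0$.
\end{lemma}
\begin{proof}
Take $m$ edge-disjoint copies of $K_{2,3}$, where
$6m\ge\binom n2-(n-2)>\binom{n-1}2$. Let $\eta$ and $\omega$ be roots of
unity of orders $6m$ and $3$. In copy number $l$ $(0\le l<m)$, with sides
$\Z/2$ and $\Z/3$, give the edge $(i,j)$ the weight $\eta^l(-1)^i\omega^j$.
Give the uncovered edges weight $0$. Each copy has weight sum $0$ at each
of its vertices, so all $X_i$ vanish. The nonzero weights are the $6m$-th
roots of unity, each occurring once, so their $a$-th power sum vanishes
for $0<a<6m$.
\end{proof}

\begin{lemma}\label{pack}
One has $u(n)\le n-2$ for $n=7$, $n=9$ and $n\ge11$.
\end{lemma}
\begin{proof}
Clearly $u(3)=3$, $u(4)=6$ and $u(5)=4$. In the table below, the $P_i$ and
$Q$ are disjoint pairs of vertices, and $\infty$ is one more vertex.
Join each $P_i$ to the set shown. The resulting graphs $K_{2,3}$ or
$K_{2,6}$ are edge-disjoint, and cover all edges except those inside
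the pairs.

\begin{center}\begin{tabular}{cclc}
$n$ & $i$ in & $P_i$ is joined to & uncovered edges \\
\hline
7 & $\Z/3$ & $P_{i+1}\cup\{\infty\}$ & 3 \\
12 & $\Z/5$ & $P_{i+1}\cup P_{i+2}\cup Q$ & 6 \\
14 & $\Z/7$ & $P_{i+1}\cup P_{i+2}\cup P_{i+3}$ & 7 \\
\end{tabular}\end{center}

The graph $K_{n+6}$ is the edge-disjoint union of a $K_n$ and a $K_7$ with
one common vertex, and a $K_{n-1,6}$. For $n\ge3$ the last of these splits
into copies of $K_{2,3}$, because $n-1$ is a sum of twos and threes.
So $u(n+6)\le u(n)+3$ for $n\ge3$. In particular $u(9)\le6$, $u(11)\le7$
and $u(16)\le12$. The claim now holds for $n=7,9,11,12,14,16$, and follows
for the remaining $n$ in steps of $6$.
\end{proof}

By Hilbert's criterion we conclude:

\begin{proposition}\label{thiery}
For $n=7$, $n=9$ and all $n\ge11$, the invariants (\ref{system}) do not
form a system of parameters of $\oo(W_n)^{S_n}$. \qed
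\end{proposition}

This does not decide the cases $n=6,8,10$, nor the weaker conjecture
\cite[Conjecture 4.1]{Th} that some system of parameters has the same
degrees as (\ref{system}).

\end{document}
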